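\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assume}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\textit{\L}}
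\newcommand{\fmin}{f_{\min}}
\newcommand{\mlb}{\mathrm{mlb}}
\newcommand{\lb}{\mathrm{lb}}

\title{On exact and approximate semidefinite descriptions of\\ extended trust-region problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quadratic function can be minimized over a ball by a semidefinite program whose constraints do not depend on the objective. It has been an open question whether this remains possible after adding two crossing linear cuts, two further balls, or a second ellipsoid. We show that the answer is negative in all three cases, in every dimension $n\ge3$: the set of truncated moment sequences of degree two is in general not a spectrahedral shadow. We then show that, for a fixed number $m$ of linear and ball constraints, this failure costs only a polylogarithmic factor. We construct spectrahedral shadows of size $\mathrm{O}(nr^m)$ whose Hausdorff distance to the set of moment sequences is $\mathrm{O}(2^{-\Lo r})$, where $\Lo$ is the \L{}ojasiewicz exponent of the domain. The construction also applies to cubic polynomials on polytopes. Consequently, the copositive cone of fixed order $n$ is approximated to accuracy $\eps$ by semidefinite programs of size $\mathrm{O}(\log^{n-1}(1/\eps))$.
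\end{abstract}

\section{Introduction}

Let $f$ be a quadratic polynomial. We study the problem
\begin{equation}\tag{POP}\label{POP}
\fmin=\min_{\bx\in\CX}f(\bx),\qquad \CX=\{\bx\in\RR^n:\ g_j(\bx)\ge0\ \ \forall j\in[m]\},
\end{equation}
where $\CX$ is nonempty and compact and the $g_j$ have degree at most two. When $\CX$ is a ball, this is the trust-region subproblem. Adding linear cuts or further balls gives the extended trust-region problems. Adding a second ellipsoid gives the two-trust-region problem of Celis, Dennis and Tapia \cite{CDT85}.

Problem \eqref{POP} is a linear optimization problem over the convex set $\CM_2(\CX)$ of moment sequences of degree two. So one semidefinite program (SDP) solves \eqref{POP} for all objectives exactly when $\CM_2(\CX)$ is a spectrahedral shadow. The literature contains both exact and approximate descriptions of this set, and we review them in turn.

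\subsection{Exact descriptions}
Sturm and Zhang \cite{SZ03} described $\CM_2(\CX)$ for a ball with one cut. Two parallel cuts were treated in \cite{YZ03,BA13}. Burer and Yang \cite{BY15} allowed any number of cuts, provided no two are active at the same feasible point. Non-intersecting holes are covered by \cite{YAB18}, the intersection of two balls by \cite{KOY23,Bur25}, and polytopes of dimension at most three by \cite{AB10}.

The next cases are two cuts that cross inside the ball, three balls, and two ellipsoids. For these, successively stronger relaxations have been proposed \cite{BA13,YB16,Ans17,Bur25}, and the existence of an exact one has remained open. Computational complexity offers no obstruction, since each instance can be solved to accuracy $\eps$ in time polynomial in the input size and $\log(1/\eps)$ \cite{BM14,Bie16}. The known obstructions to semidefinite representability concern other sets. They include the cones of nonnegative forms outside Hilbert's cases \cite{Sch18}, separable states \cite{Faw21}, and copositive matrices of order at least five \cite{BKT}.

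\subsection{Approximate descriptions}
The moment-SOS hierarchy \cite{Las01,Par00} approximates $\CM_2(\CX)$ by raising the degree $2r$ of the moments. Its error is $\mathrm{O}(1/r^2)$ on simple sets \cite{Slo22}. Tran and Toh \cite{TT25} obtained $\mathrm{O}(1/r^{\Lo})$ on general compact sets; see also \cite{HVZ26}. The announcement \cite{BG26} gives the optimal worst-case rates for general polynomial objectives, including $1/r^4$ under a constraint qualification. Level $r$ uses matrices of order $\binom{n+r}{n}$, so these guarantees require a size that grows as a power of $1/\eps$ even for fixed $n$. The same is true of the guarantees we know for approximations of the copositive cone \cite{BD09,Yil12}.

The model for a better dependence is the polyhedral approximation of the second-order cone by Ben-Tal and Nemirovski \cite{BN01}, whose size is logarithmic in $1/\eps$. To our knowledge, no semidefinite description of size polynomial in $n$ and $\log(1/\eps)$ was known even for two crossing cuts.

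\subsection*{Contribution}
We prove two results, summarized in Table~\ref{tab}. Theorem~\ref{thm:no} shows that no exact description exists, of any size, in the three cases above when $n\ge3$. Theorem~\ref{thm:main} shows that a description of size $\mathrm{O}(n\log^m(1/\eps))$ exists for every fixed number $m$ of linear and ball constraints.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\bf Domain & \bf Exact description & \bf Size for tolerance $\eps$ & \bf Result\\\hline
Ball with two crossing cuts, $n\ge3$ & none & $\mathrm{O}(n\log^3(1/\eps))$ & \ref{thm:main}, \ref{cor:examples}\\
Three balls meeting transversally & none & $\mathrm{O}(n\log^3(1/\eps))$ & \ref{thm:main}, \ref{cor:examples}\\
$m$ balls, holes and cuts ($m$ fixed) & none in general & $\mathrm{O}(n\log^m(1/\eps))$ & \ref{thm:main}, \ref{thm:no}\\
Two ellipsoids, $n\ge3$ & none in general & not addressed & \ref{cor:examples}\\
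Fixed polytope, degree at most $3$ & none in general \cite{BKT} & $\mathrm{O}(\log^n(1/\eps))$ & \ref{thm:main}\\
Copositive cone, $n\ge5$ fixed & none \cite{BKT} & $\mathrm{O}(\log^{n-1}(1/\eps))$ & \ref{cor:cop}\\\hline
\end{tabular}
\caption{Semidefinite descriptions of sets of truncated moment sequences.}\label{tab}
\end{table}

The approximation follows the strategy of Tran and Toh \cite{TT25}. They lift the domain into a simple set, replace pseudo-moment sequences there by true moment sequences, and move the atoms back to the domain by the \L{}ojasiewicz inequality. We change the middle step. The degree stays equal to three, and the simple set is a cell of a geometric mesh. The replacement makes no error in the moments, but it enlarges the cell by a factor that depends only on $m$ (Theorem~\ref{thm:cell}).

Several ingredients have precedents. Enlarging a body to make a relaxation exact goes back to the approximate S-lemma \cite{NRT99}; here, however, the quadric constraint must hold without enlargement. Coverings of a simplex by ellipsoids were used for copositivity in \cite{DFJX13}. Geometric meshes come from the $hp$ finite element method \cite{GB86}, and cells are combined by the disjunctive construction of \cite{Bal98}.

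The negative result uses Scheiderer's method of expanding a hypothetical lift at a generic point \cite{Sch18,Faw21}, with fractional powers as in \cite{BKT}. We combine it with the failure of uniform degree bounds on degenerating sets, in the spirit of \cite{Ste96,Sch05}. Figure~\ref{fig} shows how the results depend on each other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={draw,fill=gray!10,font=\scriptsize,text width=5.6cm,align=center}]
\node (a) at (0,0) {Theorem~\ref{thm:cell}: pseudo-moments on a cell are moments on a larger cell};
\node (b) at (0,-1.3) {Theorem~\ref{thm:main}: hierarchy on a geometric mesh};
\node (c) at (0,-2.6) {Corollaries~\ref{cor:rate}, \ref{cor:trs}, \ref{cor:cop}: exponential convergence rates};
\node (d) at (7,0) {Lemmas~\ref{lem:lift}, \ref{lem:puiseux}, \ref{lem:limit}: a lift gives sums of squares of bounded degree};
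\node (e) at (7,-1.3) {Lemma~\ref{lem:unbounded}: no uniform degree bound};
\node (f) at (7,-2.6) {Theorem~\ref{thm:no}: no exact description};
\draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (d)--(e); \draw[->] (e)--(f);
\end{tikzpicture}
\caption{Order of the proofs.}\label{fig}
\end{figure}

\section{Preliminaries}

\subsection{Notation and moment sequences}
We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|$ is the Euclidean norm. The space of polynomials of degree at most $k$ is $\RR[\bx]_k$, and $\mathrm{v}_k(\bx)$ is the vector of its monomials. A sequence $y$ indexed by these monomials defines the Riesz functional $\ell_y(\bx^\alpha)=y_\alpha$. The localizing matrix $\bM_1(gy)$ is the matrix of the quadratic form $P\mapsto\ell_y(gP^2)$ on affine polynomials $P$.

For compact $\CX$, the set of truncated moment sequences of probability measures on $\CX$ is
\[
\CM_k(\CX)=\mathrm{conv}\{\mathrm{v}_k(\bx):\ \bx\in\CX\}.
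\]
It is compact. By separation, a sequence with $y_0=1$ belongs to it if and only if $\ell_y(f)\ge0$ for every $f\in\RR[\bx]_k$ that is positive on $\CX$.

\subsection{Spectrahedral shadows and Hausdorff distances}
A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality and linear equations. Its \emph{size} is the order of the matrix inequality. For $\mathcal A\supset\mathcal B$, the Hausdorff distance is $\bd(\mathcal A,\mathcal B)=\sup_{a\in\mathcal A}\inf_{b\in\mathcal B}\|a-b\|$.

For $\delta\ge0$ put $\CX_\delta=\{\bx:\ g_j(\bx)\ge-\delta\ \forall j\}$. If $\CX_1$ is compact, the \L{}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98} gives $c,\Lo>0$ such that
\begin{equation}\label{loj}
\mathrm{dist}(\bx,\CX)\le c\,\delta^{\Lo}\qquad\forall\,\bx\in\CX_\delta,\quad 0\le\delta\le1.
\end{equation}
For a polytope one can take $\Lo=1$ \cite{Hof52}.

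\subsection{Lifting of the domain}
Sections~\ref{sec:cell} and \ref{sec:mesh} use the following assumption.

\begin{assume}\label{ass}
The constraints are scaled so that $g_j\le1$ on $\CX$, and one of the following holds.
\begin{itemize}
\item[(P)] Every $g_j$ is affine, so $\CX$ is a polytope. We put $k=3$, $\bz=\bx$, $a_j=g_j$ and $h=0$.
\item[(B)] Every $g_j$ has the form $\alpha_j\|\bx\|^2+b_j^\top\bx+c_j$, and $g_1$ is a positive multiple of $R^2-\|\bx\|^2$. We put $k=2$, $\bz=(\bx,t)$, $a_j(\bz)=\alpha_jt+b_j^\top\bx+c_j$ and $h(\bz)=t-\|\bx\|^2$.
\end{itemize}
\end{assume}

Case (B) covers half-spaces, balls and complements of balls. In both cases $\CX_1$ is compact, the $a_j$ are affine, and $\CX$ is identified with $\{\bz:\ h(\bz)=0,\ a_j(\bz)\ge0\ \forall j\}$.

\section{Approximation of moment sequences on a cell}\label{sec:cell}

Let $u=(u_1,\dots,u_m)$, where each $u_j$ is obtained from $a_j$ by a shift and a positive scaling. The \emph{cell} of $u$ is $\{\bz:\ h=0,\ |u_j|\le1\ \forall j\}$. Its pseudo-moment sequences are the sequences of degree three in $\bz$ that lie in the cone
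\[
\CM(u)=\big\{y:\ \bM_1((1\pm u_j)y)\succeq0\ \ \forall j\in[m],\quad \ell_y(hP)=0\ \ \forall P\in\RR[\bz]_1\big\}.
\]
Let $U$ be the linear part of $u$, and let $|\bv|=\|U\bv\|$. In case (P), $U$ is injective. In case (B), $u_1$ is a nonconstant function of $t$ alone. Hence the enlarged cell
\[
\CW=\{\bz:\ h(\bz)=0,\ \|u(\bz)\|\le K\},\qquad K:=10^8m^5,
\]
is compact. We have not tried to optimize $K$.

\begin{theorem}\label{thm:cell}
If $y\in\CM(u)$ and $y_0=1$, then the truncation of $y$ to degree $k$ belongs to $\CM_k(\CW)$.
\end{theorem}

\subsection{Reduction to a polynomial with a zero}

\begin{lemma}\label{lem:basic}
Let $y\in\CM(u)$ and $D=4\sqrt m$.
\begin{enumerate}
\item[(i)] $\bM_1(y)\succeq0$ and $\ell_y(u_j^2)\le y_0$ for all $j$.
\item[(ii)] Let $\|u(\bz_*)\|\le3\sqrt m$ and $\bv=\bz-\bz_*$. For every unit vector $e\in\RR^m$ and all affine $P,P'$,
\[
\big|\ell_y(\langle e,U\bv\rangle PP')\big|\le D\,\ell_y(P^2)^{1/2}\,\ell_y(P'^2)^{1/2}.
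\]
\item[(iii)] If $y_0=0$, then all the matrices $\bM_1((1\pm u_j)y)$ vanish, and $\ell_y$ vanishes on $\RR[\bz]_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two localizing matrices of $u_j$ add up to $2\bM_1(y)$. Also $2(1-u_j^2)=(1+u_j)(1-u_j)^2+(1-u_j)(1+u_j)^2$.

(ii) We have $\|e\|_1+|\langle e,u(\bz_*)\rangle|\le D$. So $D\pm\langle e,U\bv\rangle$ is a nonnegative combination of $1$ and the $1\pm u_j$. Hence $-D\bM_1(y)\preceq\bM_1(\langle e,U\bv\rangle y)\preceq D\bM_1(y)$, which gives the claim.

(iii) By (i), $1$ and the $u_j$ lie in the kernel of $\bM_1(y)$. In case (P) they span all affine polynomials. In case (B) their span contains $t$, so $\ell_y(\|\bx\|^2)=\ell_y(t)=0$. In both cases $\bM_1(y)=0$, and so the localizing matrices vanish too. In case (P) this also kills the cubic moments.
\end{proof}

Every positive semidefinite matrix can be written as $\sum_l\bw_l\bw_l^\top$ with linearly independent $\bw_l$ such that the $U\bw_l$ are mutually orthogonal. To see this, take a factor $B$ of full column rank and rotate it so that $B^\top U^\top UB$ is diagonal. We call this an \emph{adapted decomposition}.

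\begin{lemma}\label{lem:zero}
Let $y\in\CM(u)$ with $y_0=1$, and let $f\in\RR[\bz]_k$ be positive on $\CW$. Put $K_0=K/2$. There exist a point $\bz_*$ with $h(\bz_*)=0$ and $\|u(\bz_*)\|<3\sqrt m$, and a polynomial $F$ of degree at most $k$ in $\bv=\bz-\bz_*$ without constant or linear terms, such that
\[
\ell_y(f)\ge\ell_y(F),\qquad F(\bv)\ge0\ \text{ whenever } h(\bz_*+\bv)=0\text{ and }|\bv|\le K_0.
\]
\end{lemma}
\begin{proof}
Let $\bar\bz=\ell_y(\bz)$, and take an adapted decomposition $\sum\bw_l\bw_l^\top$ of the covariance matrix of $y$. With independent random signs, the point $\bar\bz+\sum\pm\bw_l$ has the same moments as $y$ up to degree two. By Lemma~\ref{lem:basic}(i), $\|u(\bar\bz)\|^2\le m$ and $\sum\|U\bw_l\|^2\le m$, so this random point lies in the convex set $\{\|u\|\le2\sqrt m\}$. The mean of $h$ is zero, so $h$ has a zero in that set.

Put $b=9m-\|u\|^2$, so that $\ell_y(b)>0$. The set $\{h=0,\ b>0\}$ is nonempty, and $f$ is positive on its compact closure. Hence $f/b$ attains a minimum $\mu>0$ on it, at some point $\bz_*$. Then $f-\mu b$ is nonnegative on $\CW$ and vanishes at $\bz_*$, which is interior to $\CW$ relative to $\{h=0\}$. So its gradient at $\bz_*$ equals $\lambda\nabla h(\bz_*)$ for some $\lambda$. Take $F=f-\mu b-\lambda h$.
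\end{proof}

To prove Theorem~\ref{thm:cell}, it now suffices to show that $\ell_y(F)\ge0$. Take an adapted decomposition
\[
\ell_y(\bv\bv^\top)=\sum_l\bw_l\bw_l^\top,\qquad \sigma_l=|\bw_l|.
\]
At most $m$ of the $\sigma_l$ are nonzero. For those indices define the linear forms $\xi_l(\bv)=\langle U\bw_l,U\bv\rangle/\sigma_l^2$. Then $\xi_l(\bw_i)$ equals $1$ if $i=l$ and $0$ otherwise, so $\ell_y(\xi_l^2)=1$. Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{third}
|\ell_y(\xi_lPP')|\le\frac{D}{\sigma_l}\,\ell_y(P^2)^{1/2}\,\ell_y(P'^2)^{1/2}.
\end{equation}

\subsection{Cubic polynomials on a polytope}

\begin{proof}[Proof of Theorem~\ref{thm:cell} in case (P)]
Write $F=Q+C$, with $Q$ a quadratic form and $C$ a cubic form. Since $F(\pm\bv)\ge0$ for $|\bv|=K_0$, we have $Q\succeq0$ and $|C(\bv)|\le Q(\bv)|\bv|/K_0$ for all $\bv$. Polarization gives
\[
C(\bw_i,\bw_j,\bw_l)=\frac1{48}\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\,C(\epsilon_1\bw_i+\epsilon_2\bw_j+\epsilon_3\bw_l),
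\]
and therefore
\[
|C(\bw_i,\bw_j,\bw_l)|\le\frac{3\max\{\sigma_i,\sigma_j,\sigma_l\}}{2K_0}\big(Q(\bw_i)+Q(\bw_j)+Q(\bw_l)\big).
\]
Here all $\sigma_l$ are positive, and every linear form is a multiple of some $\langle e,U\bv\rangle$. Each coordinate $P$ of $\bv-\sum\xi_l(\bv)\bw_l$ satisfies $\ell_y(P^2)=0$. By Lemma~\ref{lem:basic}(ii), these coordinates do not contribute to cubic moments, so
\[
\ell_y(C)=\sum_{i,j,l}C(\bw_i,\bw_j,\bw_l)\,\ell_y(\xi_i\xi_j\xi_l).
\]
By \eqref{third}, $|\ell_y(\xi_i\xi_j\xi_l)|\le D/\max\{\sigma_i,\sigma_j,\sigma_l\}$. Hence
\[
|\ell_y(C)|\le\frac{9Dm^2}{2K_0}\sum_lQ(\bw_l)\le\ell_y(Q).\qedhere
\]
\end{proof}

\subsection{Quadratic polynomials on a paraboloid}
Case (B) needs the following lemma of linear algebra, proved in Appendix~\ref{app:cone}.

\begin{lemma}\label{lem:cone}
On a real vector space, let $\theta$ be a linear form, $|\cdot|$ a seminorm, and $q,Q$ quadratic forms with $q\succeq0$. Let $\bw_1,\dots,\bw_p$ be vectors, $\sigma_l=|\bw_l|$ and $A>0$. Suppose that for every $l$ there is an $i$ with
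\begin{equation}\label{partner}
|\theta(\bw_l)|\max\{\sigma_i,\sigma_l\}\le A\,q(\bw_i).
\end{equation}
If $K_0\ge(500p)^2A$ and $Q\ge0$ on $\CC=\{\bv:\ |\theta(\bv)|\,|\bv|\le K_0\,q(\bv)\}$, then $\sum_lQ(\bw_l)\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cell} in case (B)]
Now $F=Q$ is a quadratic form. Write $\bv=(\bv_x,v_t)$. Then
\[
h(\bz_*+\bv)=\theta(\bv)-q(\bv),\qquad \theta(\bv)=v_t-2\langle\bx_*,\bv_x\rangle,\qquad q(\bv)=\|\bv_x\|^2.
\]

\textbf{Step 1: $Q\ge0$ on $\CC$.} Let $\bv\in\CC$ be nonzero. Then $q(\bv)>0$, because a nonzero vector with $\bv_x=0$ has $\theta(\bv)\ne0$ and $|\bv|>0$. If $\theta(\bv)\ne0$, the multiple $\bv'=\frac{\theta(\bv)}{q(\bv)}\bv$ satisfies $h(\bz_*+\bv')=0$ and $|\bv'|\le K_0$, so $Q(\bv)\ge0$. If $\theta(\bv)=0$, perturb $v_t$ and pass to the limit.

\textbf{Step 2: a bound on $\theta(\bw_l)$.} Fix $l$ with $\sigma_l>0$. Since $\ell_y(h\xi_l)=0$, we have $\theta(\bw_l)=\ell_y(\theta\xi_l)=\ell_y(q\xi_l)$. Let $I=\{i:\ \sigma_i>\sigma_l\}$, which has at most $m-1$ elements. Write any linear form $S$ as $S=S_0+\sum_{i\in I}S(\bw_i)\xi_i$. Then $\ell_y(S_0^2)=\sum_{i\notin I}S(\bw_i)^2$.

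Expand $\xi_lS^2$, and apply \eqref{third} in each term to the factor $\xi_i$ with the largest $\sigma_i$. Since a maximum is at least the geometric mean,
\[
|\ell_y(\xi_lS^2)|\le D\Big(\frac{\ell_y(S_0^2)^{1/2}}{\sqrt{\sigma_l}}+\sum_{i\in I}\frac{|S(\bw_i)|}{\sqrt{\sigma_i}}\Big)^2\le Dm\sum_i\frac{S(\bw_i)^2}{\max\{\sigma_i,\sigma_l\}}.
\]
Summing over the coordinates $S$ of $\bv_x$ gives
\begin{equation}\label{thetabound}
|\theta(\bw_l)|\le Dm\sum_i\frac{q(\bw_i)}{\max\{\sigma_i,\sigma_l\}}.
\end{equation}

\textbf{Step 3: removing the dependence on $n$.} Consider the vectors with $\sigma_i=0$. After an orthogonal transformation among them, $\theta$ vanishes on all but at most one. On each of the remaining ones $q$ is positive. Replace those, if there are any, by a single vector: take the one with the least ratio $Q/q$, and rescale it so that its value of $q$ equals their total. This preserves \eqref{thetabound} and does not increase $\sum Q(\bw_i)$.

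We are left with $p\le m+2\le3m$ vectors. Condition \eqref{partner} holds with $A=Dmp$: use \eqref{thetabound} if $\sigma_l>0$, and take $i=l$ otherwise. Finally, $(500p)^2A\le2.7\cdot10^7m^{9/2}\le K_0$. Lemma~\ref{lem:cone} gives $\ell_y(Q)\ge0$.
\end{proof}

\section{Error estimation under linear and ball constraints}\label{sec:mesh}

\subsection{The hierarchy on a geometric mesh}
For an integer $r\ge1$, put
\[
\delta=2^{-r},\qquad \nu=K(r+1),\qquad \tau_i=\delta\big((1+1/K)^i-1\big)\quad(0\le i\le\nu).
\]
Then $\tau_0=0$, and $\tau_\nu\ge1$ because $(1+1/K)^K\ge2$. For $\iota\in[\nu]^m$ define
\[
u^\iota_j=\frac{2a_j-\tau_{\iota_j}-\tau_{\iota_j-1}}{\tau_{\iota_j}-\tau_{\iota_j-1}}.
\]
The cell of $u^\iota$ is thus given by $\tau_{\iota_j-1}\le a_j\le\tau_{\iota_j}$ for all $j$.

Let $\CI\subset[\nu]^m$ be any set whose cells cover $\CX$; one may take $\CI=[\nu]^m$. Let $\pi$ extract the moments in $\bx$ of degree at most $k$. Level $r$ of the hierarchy is
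\[
\CS_r=\Big\{\pi\Big(\sum_{\iota\in\CI}y^\iota\Big):\ y^\iota\in\CM(u^\iota),\ \sum_{\iota\in\CI}y^\iota_0=1\Big\},\qquad
\mlb(f)_r=\inf_{y\in\CS_r}\ell_y(f).
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass},
\[
\CM_k(\CX)\subset\CS_r\subset\CM_k(\CX_{2^{-r}}).
\]
The set $\CS_r$ is a spectrahedral shadow with $2m|\CI|$ diagonal blocks of order at most $n+2$. We always have $|\CI|\le(K(r+1))^m$. One can also choose $\CI$ with $|\CI|\le(mK(r+1))^{n'}$, where $n'=n$ in case (P) and $n'=n+1$ in case (B).
\end{theorem}
\begin{proof}
Every point $\bz$ of the lifted domain lies in some cell, and then $\mathrm{v}_3(\bz)\in\CM(u^\iota)$. Since $\CS_r$ is convex, this gives the first inclusion.

For the second, the terms with $y_0^\iota=0$ contribute nothing, by Lemma~\ref{lem:basic}(iii). By Theorem~\ref{thm:cell}, each other term is a multiple of a moment sequence on the enlarged cell. We have $\tau_i-\tau_{i-1}=(\tau_{i-1}+\delta)/K$. So on the enlarged cell
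\[
g_j=a_j\ge\tau_{\iota_j-1}-\tfrac12(\tau_{\iota_j-1}+\delta)\ge-\delta.
\]

For the last bound, assign to $\bz$ the index $\iota_j=\min\{i\ge1:\ a_j(\bz)\le\tau_i\}$. This index is determined by membership in $H=m(\nu-1)$ half-spaces of $\RR^{n'}$. These have at most $(H+1)^{n'}$ membership patterns.
\end{proof}

The size is therefore polynomial in $n$ and $r$ for fixed $m$, and polynomial in $m$ and $r$ for fixed $n$.

\begin{corollary}\label{cor:rate}
Let $L$ be a Lipschitz constant of $\mathrm{v}_k$ on $\CX_1$, and let $c,\Lo$ be as in \eqref{loj}. For $f\in\RR[\bx]_k$ with coefficient vector $\mathbf f$,
\[
\bd(\CS_r,\CM_k(\CX))\le cL\,2^{-\Lo r},\qquad 0\le\fmin-\mlb(f)_r\le cL\|\mathbf f\|\,2^{-\Lo r}.
\]
\end{corollary}
\begin{proof}
Write $y\in\CS_r$ as a convex combination of vectors $\mathrm{v}_k(\bx_i)$ with $\bx_i\in\CX_\delta$. Replace each $\bx_i$ by a nearest point of $\CX$. By \eqref{loj}, this moves $y$ by at most $cL\delta^{\Lo}$. The second estimate follows from the Cauchy--Schwarz inequality.
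\end{proof}

\subsection{The dual hierarchy}
Let $\CQ(u)$ be the cone of polynomials $hP+\sum_{j,\pm}(1\pm u_j)\,\sigma_j^\pm$, where $P$ is affine and each $\sigma_j^\pm$ is a sum of squares of affine polynomials. Define
\[
\lb(f)_r=\sup\{\lambda:\ f-\lambda\in\CQ(u^\iota)\ \ \forall\iota\in\CI\}.
\]

\begin{proposition}\label{prop:dual}
For $f\in\RR[\bx]_k$ we have $\lb(f)_r=\mlb(f)_r$.
\end{proposition}
\begin{proof}
The dual cone of $\CQ(u)$ is $\CM(u)$, so $\lb(f)_r\le\mlb(f)_r$. We have $1\in\CQ(u)$. By Lemma~\ref{lem:basic}(iii), every element of $\CM(u)$ that vanishes at $1$ vanishes on all of $\CQ(u)$. Hence $1$ lies in the relative interior of $\CQ(u)$.

The polynomial $f-\mlb(f)_r$ is nonnegative against every $\CM(u^\iota)$, so it lies in the closure of every $\CQ(u^\iota)$. Adding any positive constant moves it into these cones.
\end{proof}

\subsection{Convergence rates in special cases}

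\begin{corollary}\label{cor:trs}
In case (B), let $g_1=1-\|\bx\|^2$ and let the other constraints define half-spaces or balls. Suppose that some point $\bx_0$ has $g_j(\bx_0)\ge\gamma>0$ for all $j$. Then for $f=\bx^\top A\bx+2b^\top\bx$, with $\|A\|$ the operator norm,
\[
\fmin-\mlb(f)_r\le9(\|A\|+\|b\|)\,2^{-r}/\gamma.
\]
For fixed $m$, an error of $\eps(\|A\|+\|b\|)$ is thus reached with size $\mathrm{O}\big(n\log^m(2/(\gamma\eps))\big)$, for $0<\eps\le1$.
\end{corollary}
\begin{proof}
Let $\bx\in\CX_\delta$. By concavity of the $g_j$, the point $\bx'=(\gamma\bx+\delta\bx_0)/(\gamma+\delta)$ lies in $\CX$. Since $\|\bx\|\le\sqrt2$, we have $\|\bx-\bx'\|\le3\delta/\gamma$. On the ball of radius $\sqrt2$, the function $f$ is Lipschitz with constant $3(\|A\|+\|b\|)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:cop}
Fix $n$, and let $J$ be the all-ones matrix. For $2^r\ge n$ there is a spectrahedral shadow $\mathcal K_r$ of size $\mathrm{O}(r^{n-1})$ that consists of copositive $n\times n$ matrices. It contains $A+9n2^{-r}J$ for every copositive $A$ with entries in $[-1,1]$.
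\end{corollary}
\begin{proof}
Apply case (P) to the standard simplex $\CX$ in the hyperplane $\sum x_j=1$, which has dimension $n-1$, with $g_j=x_j$. Let $\mathcal K_r$ be the set of $A$ such that $\bx^\top A\bx\in\CQ(u^\iota)$ for all $\iota\in\CI$. Such a form is nonnegative on $\CX$, so $A$ is copositive.

For $\bx\in\CX_\delta$, the point $(\bx+\delta\mathbf 1)/(1+n\delta)$ lies in $\CX$ and is within $\ell_1$-distance $2n\delta$ of $\bx$. So a copositive $A$ with entries in $[-1,1]$ satisfies $\bx^\top A\bx\ge-8n\delta$ on $\CX_\delta$. Since $\bx^\top J\bx=1$ on the hyperplane, Theorem~\ref{thm:main} and Proposition~\ref{prop:dual} finish the proof.
\end{proof}

\section{Non-existence of exact descriptions}\label{sec:no}

We now show that, on many of these domains, no spectrahedral shadow has Hausdorff distance zero from $\CM_2(\CX)$. Assumption~\ref{ass} is not needed in this section.

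\begin{theorem}\label{thm:no}
Let $\CX$ be as in \eqref{POP}, with $g_1=1-\|\bx\|^2$. Suppose that one of the following holds at some point $\bx_0\in\CX$.
\begin{enumerate}
\item[(a)] Exactly $g_1,g_2,g_3$ are active, their gradients are linearly independent, and $g_2,g_3$ have the form $\alpha\|\bx\|^2+b^\top\bx+c$.
\item[(b)] Exactly $g_1,g_2$ are active. In some three-dimensional affine subspace $E\ni\bx_0$, the surfaces $g_1=0$ and $g_2=0$ meet transversally at $\bx_0$, along an arc that lies in no plane.
\end{enumerate}
Then $\CM_2(\CX)$ is not a spectrahedral shadow.
\end{theorem}

The proof uses small circles on the unit sphere. Such a circle can cross $\CX$ along an arc and also pass arbitrarily close to $\CX$ at a second place. A semidefinite lift would have to certify this near miss with a uniform degree bound, and that is impossible.

\subsection{Sums of squares from a semidefinite lift}
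The first lemma is known \cite{GPT13,Sch18,Faw21}. We recall its proof.

\begin{lemma}\label{lem:lift}
Let $\CZ$ be compact and semi-algebraic, and suppose that $\CM_2(\CZ)$ is a spectrahedral shadow. There is a finite-dimensional space $V$ of semi-algebraic functions on $\CZ$ such that every quadratic polynomial nonnegative on $\CZ$ is a sum of squares of elements of $V$.
\end{lemma}
\begin{proof}
Write $\CM_2(\CZ)$ as an affine image of $\{w:\ M(w)\succeq0\}$. After restricting to the affine hull and removing the common kernel, we may assume strict feasibility. Choose a semi-algebraic map $\bx\mapsto w(\bx)$ such that $w(\bx)$ is a feasible preimage of $\mathrm{v}_2(\bx)$. If $f\ge0$ on $\CZ$, SDP duality gives $B\succeq0$ and $\beta\ge0$ with $f(\bx)=\langle B,M(w(\bx))\rangle+\beta$. Let $V$ be spanned by $1$ and the entries of $M(w(\bx))^{1/2}$.
\end{proof}

The next lemma is a form of the Abhyankar--Jung theorem; see Appendix~\ref{app:puiseux}. A \emph{Laurent expansion} in $(b,t)$ means a convergent power series divided by a monomial.

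\begin{lemma}\label{lem:puiseux}
Let $V$ be a finite-dimensional space of semi-algebraic functions of $(s,z)\in(0,\rho)\times I$, where $I$ is an open interval.
\begin{enumerate}
\item[(a)] If $I=(0,\rho)$, there are integers $N,\mu\ge1$ such that, under $s=b^Nt^{\mu N}$ and $z=t^N$, every element of $V$ has a Laurent expansion valid for small $b,t>0$.
\item[(b)] For all but finitely many $z_0\in I$, there is an integer $N\ge1$ such that, under $s=b^N$ and $z=z_0+t$, every element of $V$ has a Laurent expansion valid for small $b>0$ and $|t|$. It contains no negative power of $t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:limit}
Let $\psi=(\psi_1,\dots,\psi_p)$ be linearly independent functions on a set $\Omega$. Suppose that $\psi^\eps\to\psi$ and $f^\eps\to f$ pointwise as $\eps\downarrow0$, and that each $f^\eps$ is a sum of squares of linear combinations of the $\psi_i^\eps$. Then $f$ is a sum of squares of linear combinations of the $\psi_i$. It suffices that the functions be defined at each given point for all small $\eps$.
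\end{lemma}
\begin{proof}
Write $f^\eps=(\psi^\eps)^\top G_\eps\psi^\eps$ with $G_\eps\succeq0$. Choose points $o_1,\dots,o_p$ such that the vectors $\psi(o_i)$ form a basis. Then $P_\eps=\sum_i\psi^\eps(o_i)\psi^\eps(o_i)^\top$ has a positive definite limit, and $\langle G_\eps,P_\eps\rangle=\sum_if^\eps(o_i)$ is bounded. So $G_\eps$ is bounded, and we pass to a convergent subsequence.
\end{proof}

\subsection{A family without uniform degree bounds}
For $\eta\ge0$ define, according to the case of Theorem~\ref{thm:no},
\[
\text{(a)}\quad c_\eta(z)=z^2-z-\eta,\qquad\qquad\text{(b)}\quad c_\eta(z)=-(z^2+\eta)(z+1).
\]
For $\eta>0$, the inequality $c_\eta(z)\ge0$ forces $|z|\ge1$, provided that $z\ge0$ in case (a). For $\eta=0$ it also allows $z=0$. Put
\[
f_{\eta,M}(s,z)=2z^4-1+M\big(s-c_\eta(z)\big)^2.
\]

\begin{lemma}\label{lem:unbounded}
Fix integers $N,d\ge1$. Let $N'=N$ in case (a) and $N'=1$ in case (b). There is an $\eta>0$ such that for no $M$ is $f_{\eta,M}(b^N,t^{N'})$ a sum of squares of polynomials of degree at most $d$ in $(b,t)$.
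\end{lemma}
\begin{proof}
Suppose that such a representation exists for every $\eta>0$. Reduce its polynomials modulo $E_\eta=b^N-c_\eta(t^{N'})$. The remainders lie in the span $W$ of the monomials $b^it^l$ with $i<N$ and $l\le d'$, where $d'$ does not depend on $\eta$. So on the curve $E_\eta=0$, the polynomial $2t^{4N'}-1$ is a sum of squares of elements of $W$.

The polynomial $c_0(t^{N'})$ has a simple root, at $t=1$ in case (a) and at $t=-1$ in case (b). So $E_0$ is irreducible, by Eisenstein's criterion. Let $\Omega=[2,3]$ in case (a) and $\Omega=[-3,-2]$ in case (b). On $\Omega$ we have $c_0(t^{N'})>0$. By B\'ezout's theorem, a polynomial that vanishes on the arc $b=c_0(t^{N'})^{1/N}$, $t\in\Omega$, is divisible by $E_0$. In particular, the monomials of $W$ are linearly independent on this arc.

Restrict to the arcs $b=c_\eta(t^{N'})^{1/N}$, $t\in\Omega$, and apply Lemma~\ref{lem:limit} as $\eta\downarrow0$. Then $2t^{4N'}-1$ equals a sum of squares of polynomials on the limiting arc, and hence modulo $E_0$. Evaluating at the point $(0,0)$ of the curve $E_0=0$ gives $-1\ge0$, a contradiction.
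\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
In case (a), let $E$ be the span of the three gradients. It contains $\bx_0$, because $\nabla g_1(\bx_0)=-2\bx_0$. In both cases put $\CZ=\CX\cap E\cap\{g_1=0\}$.

The quadratics $g_1$ and $\mathrm{dist}(\bx,E)^2$ are nonnegative on $\CX$. So $\CM_2(\CZ)$ is the affine section of $\CM_2(\CX)$ on which their moments vanish. Suppose that $\CM_2(\CX)$ is a spectrahedral shadow. Then so is $\CM_2(\CZ)$, and we take $V$ from Lemma~\ref{lem:lift}.

Identify $E$ with $\RR^3$. We regard affine and quadratic polynomials as linear and quadratic forms in $(1,\bx)\in\RR^4$. Let $G$ be the form of $g_1$.

\medskip
\textbf{Step 1(a): coordinates at a corner.} On the sphere, $g_2$ and $g_3$ agree with affine functions $e_1$ and $e_3$. The line $e_1=e_3=0$ passes through $\bx_0$ and is not tangent to the sphere. So $G$ has signature $(1,1)$ on the corresponding plane in $\RR^4$, and it is negative definite on the $G$-orthogonal complement. Hence there are linear forms $e_0,e_2$ with $e_0(\bx_0)=1$, $e_2(\bx_0)=0$ and
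\[
G=e_0e_2-\kappa(e_1,e_3),
\]
where $\kappa$ is positive definite. Rescale $e_1$ so that $\kappa(e_1,0)=e_1^2$. The form $e_0$ vanishes at only one point of the sphere, so $e_0\ge0$ on $\CZ$.

Use the coordinates $z=e_1/e_0$ and $s=e_3/e_0$ on the sphere. Near $\bx_0$, the set $\CZ$ is the quadrant $s,z\ge0$, and $e_2/e_0=\kappa(z,s)$. Apply Lemma~\ref{lem:puiseux}(a) to the space $V/e_0$, and put $\omega=\mu+2$.

\medskip
\textbf{Step 1(b): coordinates on a non-planar arc.} Let $\Gamma$ be the arc. It is analytic and lies in no plane, so the Wronskian of $(1,\bx)$ along $\Gamma$ is nonzero on a dense open subset. Use $g_2$ and a linear function as local coordinates on the sphere. Move $\bx_0$ slightly along $\Gamma$, so that the Wronskian is nonzero and Lemma~\ref{lem:puiseux}(b) applies there.

Choose linear forms $e_0,\dots,e_3$ with $e_0(\bx_0)=1$ such that, with $z=e_1/e_0$,
\[
e_j/e_0=z^j+\mathrm{O}(z^{j+1})\quad\text{along }\Gamma.
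\]
Give $e_j$ the weight $j$. If a quadratic form vanishes on $\Gamma$, its part of lowest weight vanishes at $(1,z,z^2,z^3)$. Therefore
\[
G=\gamma_2(e_0e_2-e_1^2)+(\text{weight}\ge3).
\]
Here $\gamma_2\ne0$, since otherwise the sphere would contain the line $e_2=e_3=0$. Subtracting a multiple of $G$ from the form of $g_2$ gives
\[
G'=\gamma_3(e_0e_3-e_1e_2)+(\text{weight}\ge4).
\]
Transversality gives $\gamma_3\ne0$. Changing the signs of $e_1$ and $e_3$ if necessary, we have $\gamma_3>0$. On $\CZ$ we have $G=0$ and $G'\ge0$.

Put $s=G'/(\gamma_3e_0^2)$. Then $(s,z)$ are analytic coordinates on the sphere near $\bx_0$, in which $\CZ=\{s\ge0\}$ and
\[
e_2/e_0=z^2+\mathrm{O}(|z|^3+|s|),\qquad e_3/e_0=s+z^3+\mathrm{O}(z^4+|sz|+s^2).
\]
On the sphere, $s$ is $g_2$ times a positive analytic function. So the elements of $V/e_0$ still have expansions as in Lemma~\ref{lem:puiseux}(b), with $s=b^N$ and $z=t$. Put $\omega=3$.

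\medskip
\textbf{Step 2: nonnegative quadratics.} Let $e=(e_0,\dots,e_3)$ and $D_\eps=\mathrm{diag}(1,\eps,\eps^2,\eps^\omega)$. Consider the unit vectors in the directions $D_\eps^{-1}e(\bx)$, $\bx\in\CZ$. By Step 1, all their limit points as $\eps\downarrow0$ lie in the closed cone
\begin{align*}
\text{(a)}\quad C&=\{e:\ e_0e_2=e_1^2,\ \ e_0,e_1,e_3\ge0\},\\
\text{(b)}\quad C&=\{e:\ e_0e_2=e_1^2,\ \ e_0e_3\ge e_1e_2\}.
\end{align*}
For $\eta>0$ define the linear form
\[
\text{(a)}\quad \Lambda_\eta=e_3-e_2+e_1+\eta e_0,\qquad\qquad\text{(b)}\quad \Lambda_\eta=e_3+e_2+\eta e_1+\eta e_0.
\]

Let $e\in C$ be nonzero with $\Lambda_\eta(e)=0$. If $e_0=0$, then $e_1=0$ and $e_2\ne0$. Otherwise we scale to $e_0=1$. Then $e_2=e_1^2$ and $c_\eta(e_1)\ge0$, with $e_1\ge0$ in case (a), so $|e_1|\ge1$. In either situation $2e_2^2-e_0^2>0$. By compactness, there is an $M=M(\eta)$ such that
\[
F=2e_2^2-e_0^2+M\Lambda_\eta^2
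\]
is positive on $C\setminus\{0\}$. Hence, for all small $\eps$, the quadratic polynomial $F(D_\eps^{-1}e(\bx))$ is nonnegative on $\CZ$. It is therefore a sum of squares of elements of $V$.

\medskip
\textbf{Step 3: passing to the limit.} Divide this identity by $e_0^2$, and evaluate it at the point with coordinates $(\eps^\omega s,\eps z)$. At that point $D_\eps^{-1}e/e_0$ tends to $(1,z,z^2,s)$ in case (a) and to $(1,z,z^2,s+z^3)$ in case (b). In both cases the value of $F$ tends to $f_{\eta,M}(s,z)$.

The scaling multiplies $b$ and $t$ by positive powers of $\eps$, which we use as weights. Filter the finite-dimensional space of expansions of $V/e_0$ by lowest weight, and choose a basis adapted to this filtration. The parts of lowest weight of this basis are linearly independent Laurent polynomials. They span a space $V_0$ that does not depend on $\eta$. After scaling, and division by a power of $\eps$, each basis element converges pointwise to its part of lowest weight. By Lemma~\ref{lem:limit}, $f_{\eta,M}$ is a sum of squares of elements of $V_0$.

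The elements of $V_0$ are Laurent polynomials of bounded degree in $s^{1/N}$ and $z^{1/N'}$. No negative power of either variable occurs in the squares. Indeed, the square of the most negative power would have a nonzero sum of squares as its coefficient, whereas $f_{\eta,M}$ is a polynomial. Thus there is one $d$ such that, for every $\eta>0$, the polynomial $f_{\eta,M(\eta)}(s,z)$ is a sum of squares of polynomials of degree at most $d$ in $s^{1/N}$ and $z^{1/N'}$. This contradicts Lemma~\ref{lem:unbounded}.\qed

\subsection{Consequences in special cases}

\begin{corollary}\label{cor:examples}
Let $n\ge3$. The set $\CM_2(\CX)$ is not a spectrahedral shadow in any of the following cases.
\begin{enumerate}
\item $\CX$ is a ball intersected with two half-spaces whose boundaries are distinct and meet in the open ball.
\item $\CX$ is the intersection of three balls whose spheres meet at a point with linearly independent normals.
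\item $\CX=\{\bx:\ \|\bx\|\le1,\ \sum_id_ix_i^2\le1\}$, where all $d_i>0$ and $d_1>1>d_2>d_3$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, the two hyperplanes meet in an affine subspace of dimension at least one, which crosses the sphere transversally. So the first two cases satisfy Theorem~\ref{thm:no}(a), after a translation and a scaling.

In the third case, let $E$ be spanned by the first three coordinate vectors. The two surfaces meet in $E$, because $d_1>1>d_3$. Their normals are parallel only on the coordinate axes, which contain no common point of the surfaces. Suppose that an arc of the intersection lies in a plane. It is then an arc of a circle, so some $g_2-\lambda g_1$ vanishes on that plane and has rank at most two. But its matrix $\mathrm{diag}(1-\lambda,\lambda-d_1,\lambda-d_2,\lambda-d_3)$ has rank at least three. So Theorem~\ref{thm:no}(b) applies.
\end{proof}

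Together with \cite{BY15}, the first case decides the question for two cuts in dimension $n\ge3$, except when their hyperplanes meet the ball only at a common point of the sphere.

\section*{Conclusion}
For $n\ge3$, the known exact relaxations of the trust-region subproblem cannot be extended to two crossing cuts, to three balls, or to two general ellipsoids. This concerns SDPs whose feasible set is independent of the objective, and it is consistent with the algorithms of \cite{BM14,Bie16}. For a fixed number of linear and ball constraints, an SDP of size polynomial in $n$ and $\log(1/\eps)$ is nevertheless available, although our constants are far too large for computation.

Three questions remain open. We do not know the best power of $\log(1/\eps)$. We do not know whether two general ellipsoids admit approximations of polylogarithmic size. Finally, our negative result does not cover two ellipses in the plane.

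\begin{thebibliography}{DFJX13}\small
\bibitem[AB10]{AB10} K.~M. Anstreicher and S.~Burer. Computable representations for convex hulls of low-dimensional quadratic forms. \emph{Math. Program.} 124, 2010.
\bibitem[Ans17]{Ans17} K.~M. Anstreicher. Kronecker product constraints with an application to the two-trust-region subproblem. \emph{SIAM J. Optim.} 27, 2017.
\bibitem[BA13]{BA13} S.~Burer and K.~M. Anstreicher. Second-order-cone constraints for extended trust-region subproblems. \emph{SIAM J. Optim.} 23, 2013.
\bibitem[Bal98]{Bal98} E.~Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Appl. Math.} 89, 1998.
\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem[BD09]{BD09} S.~Bundfuss and M.~D\"ur. An adaptive linear approximation algorithm for copositive programs. \emph{SIAM J. Optim.} 20, 2009.
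\bibitem[BG+26]{BG26} A.~Taveira Blomenhofer, S.~Gribling, D.~Henrion, M.~Korda, P.~Kumar, V.~Magron, L.~Slot, L.~F. Vargas and J.~Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638, 2026.
\bibitem[Bie16]{Bie16} D.~Bienstock. A note on polynomial solvability of the CDT problem. \emph{SIAM J. Optim.} 26, 2016.
\bibitem[BKT22]{BKT} M.~Bodirsky, M.~Kummer and A.~Thom. Spectrahedral shadows and completely positive maps on real closed fields. arXiv:2206.06312, 2022.
\bibitem[BM14]{BM14} D.~Bienstock and A.~Michalka. Polynomial solvability of variants of the trust-region subproblem. In \emph{Proc. SODA}, 2014.
\bibitem[BN01]{BN01} A.~Ben-Tal and A.~Nemirovski. On polyhedral approximations of the second-order cone. \emph{Math. Oper. Res.} 26, 2001.
\bibitem[Bur25]{Bur25} S.~Burer. A slightly lifted convex relaxation for nonconvex quadratic programming with ball constraints. \emph{Math. Program.}, 2025.
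\bibitem[BY15]{BY15} S.~Burer and B.~Yang. The trust region subproblem with non-intersecting linear constraints. \emph{Math. Program.} 149, 2015.
\bibitem[CDT85]{CDT85} M.~R. Celis, J.~E. Dennis and R.~A. Tapia. A trust region strategy for nonlinear equality constrained optimization. In \emph{Numerical Optimization 1984}. SIAM, 1985.
\bibitem[DFJX13]{DFJX13} Z.~Deng, S.-C. Fang, Q.~Jin and W.~Xing. Detecting copositivity of a symmetric matrix by an adaptive ellipsoid-based approximation scheme. \emph{European J. Oper. Res.} 229, 2013.
\bibitem[Faw21]{Faw21} H.~Fawzi. The set of separable states has no finite semidefinite representation except in dimension $3\times2$. \emph{Comm. Math. Phys.} 386, 2021.
\bibitem[GB86]{GB86} B.~Guo and I.~Babu\v{s}ka. The $h$-$p$ version of the finite element method. \emph{Comput. Mech.} 1, 1986.
\bibitem[GPT13]{GPT13} J.~Gouveia, P.~A. Parrilo and R.~R. Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.} 38, 2013.
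\bibitem[Hof52]{Hof52} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 1952.
\bibitem[HVZ26]{HVZ26} O.~Heijmans-Kuryatnikova, J.~C. Vera and L.~F. Zuluaga. Degree bounds for Positivstellens\"atze of general semialgebraic sets. arXiv:2605.15821, 2026.
\bibitem[KOY23]{KOY23} S.~Kelly, Y.~Ouyang and B.~Yang. A note on semidefinite representable reformulations for two variants of the trust-region subproblem. \emph{Oper. Res. Lett.} 51, 2023.
\bibitem[Las01]{Las01} J.~B. Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.} 11, 2001.
\bibitem[NRT99]{NRT99} A.~Nemirovski, C.~Roos and T.~Terlaky. On maximization of quadratic form over intersection of ellipsoids with common center. \emph{Math. Program.} 86, 1999.
\bibitem[Par00]{Par00} P.~A. Parrilo. \emph{Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}. PhD thesis, Caltech, 2000.
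\bibitem[PR12]{PR12} A.~Parusi\'nski and G.~Rond. The Abhyankar--Jung theorem. \emph{J. Algebra} 365, 2012.
\bibitem[Sch05]{Sch05} C.~Scheiderer. Non-existence of degree bounds for weighted sums of squares representations. \emph{J. Complexity} 21, 2005.
\bibitem[Sch18]{Sch18} C.~Scheiderer. Spectrahedral shadows. \emph{SIAM J. Appl. Algebra Geom.} 2, 2018.
\bibitem[Slo22]{Slo22} L.~Slot. Sum-of-squares hierarchies for polynomial optimization and the Christoffel--Darboux kernel. \emph{SIAM J. Optim.} 32, 2022.
\bibitem[Ste96]{Ste96} G.~Stengle. Complexity estimates for the Schm\"udgen Positivstellensatz. \emph{J. Complexity} 12, 1996.
\bibitem[SZ03]{SZ03} J.~F. Sturm and S.~Zhang. On cones of nonnegative quadratic functions. \emph{Math. Oper. Res.} 28, 2003.
\bibitem[TT25]{TT25} H.~A. Tran and K.-C. Toh. On the convergence rates of moment-SOS hierarchies approximation of truncated moment sequences. arXiv preprint, July 2025.
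\bibitem[YAB18]{YAB18} B.~Yang, K.~Anstreicher and S.~Burer. Quadratic programs with hollows. \emph{Math. Program.} 170, 2018.
\bibitem[YB16]{YB16} B.~Yang and S.~Burer. A two-variable approach to the two-trust-region subproblem. \emph{SIAM J. Optim.} 26, 2016.
\bibitem[Y{\i}l12]{Yil12} E.~A. Y{\i}ld{\i}r{\i}m. On the accuracy of uniform polyhedral approximations of the copositive cone. \emph{Optim. Methods Softw.} 27, 2012.
\bibitem[YZ03]{YZ03} Y.~Ye and S.~Zhang. New results on quadratic minimization. \emph{SIAM J. Optim.} 14, 2003.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}
Pull back $\theta$, $q$, $Q$ and $|\cdot|$ to $\RR^p$ by the map $\xi\mapsto\sum\xi_l\bw_l$. Let $e_1,\dots,e_p$ be the standard basis. Suppose that $\mathrm{tr}\,Q<0$. We will find three points at which $Q$ is negative, and show that one of them lies in $\CC$.

\textbf{A sufficient condition for $Q<0$.} Since $\ker\theta\subset\CC$, the form $Q$ is positive semidefinite on $\ker\theta$. In particular $\theta\ne0$. Write $\theta(\xi)=\Lambda\langle\beta,\xi\rangle$ with $\|\beta\|=1$ and $\Lambda>0$. Then $Q(\beta)<0$, and we scale $Q$ so that $Q(\beta)=-1$. The trace of $Q$ on $\beta^\perp$ is less than $1$, so $Q(\zeta)\le\|\zeta\|^2$ on $\beta^\perp$.

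Define $\phi\in\beta^\perp$ by $\langle\phi,\zeta\rangle=2Q(\beta,\zeta)$ for $\zeta\in\beta^\perp$. If $\langle\beta,\xi\rangle=1$, it follows that $Q(\xi)\le\|\xi\|^2+\langle\phi,\xi\rangle-2$. Since $Q\ge0$ on $\CC$,
\begin{equation}\label{test}
\langle\beta,\xi\rangle=1\ \text{ and }\ \|\xi\|^2+\langle\phi,\xi\rangle<2\quad\Longrightarrow\quad q(\xi)<\Lambda|\xi|/K_0.
\end{equation}

\textbf{The first point.} Put $\mu_j=\max\{1,|\phi_j|\}$ and $J=\{j:\ |\beta_j|\mu_j\ge1/(10p)\}$. Then $\sum_{j\notin J}\beta_j^2\le0.01$ and $\sum_{j\notin J}|\beta_j\phi_j|\le0.1$. Let $\beta_J$ be $\beta$ with the entries outside $J$ set to zero, and let $\gamma=\beta_J/\|\beta_J\|^2$. Using $\langle\phi,\beta\rangle=0$, we get
\[
\langle\beta,\gamma\rangle=1,\qquad\|\gamma\|\le1.01,\qquad|\langle\phi,\gamma\rangle|\le0.11.
\]
So \eqref{test} applies to $\gamma$.

Choose $l\in J$ to maximize $|\beta_l|\sigma_l$, and take $i$ from \eqref{partner}. With $\sigma=\max\{\sigma_i,\sigma_l\}$ and $q_i=q(e_i)$, we have
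\begin{equation}\label{choice}
\Lambda|\beta_l|\sigma\le Aq_i,\qquad|\gamma|\le2p|\beta_l|\sigma.
\end{equation}

\textbf{The other two points.} For $j\in\{i,l\}$, choose a sign $s_j$ with $s_j\phi_j\le0$, and put $\zeta_j=s_j(e_j-\beta_j\gamma)$. Then
\[
\langle\beta,\zeta_j\rangle=0,\qquad\|\zeta_j\|\le2.01,\qquad\langle\phi,\zeta_j\rangle\le0.11-|\phi_j|,\qquad|\zeta_j|\le3p\sigma.
\]
Let $\tau=\mu_l/50$, $\xi^0=\gamma+\tau\zeta_l$ and $\xi^1=\xi^0+\tau\zeta_i$. Since $|\phi_l|\ge50\tau-1$, both points $\xi\in\{\xi^0,\xi^1\}$ satisfy
\begin{align*}
\|\xi\|^2+\langle\phi,\xi\rangle&\le(1.01+4.02\tau)^2+0.11+1.22\tau-50\tau^2\\
&\le1.14+9.42\tau-33\tau^2<2.
\end{align*}
So \eqref{test} applies to them too. Since $\tau\ge1/50$ and $\tau|\beta_l|\ge1/(500p)$,
\[
|\xi|\le(2+6\tau)p\sigma\le106\,p\tau\sigma\le53000\,p^2\tau^2|\beta_l|\sigma.
\]

\textbf{The contradiction.} Combining these bounds with \eqref{test} and \eqref{choice} gives
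\[
q(\xi^0),\ q(\xi^1)<53000\,p^2\tau^2Aq_i/K_0,\qquad q(\gamma)<2pAq_i/K_0.
\]
Now $\tau s_ie_i=\xi^1-\xi^0+\tau s_i\beta_i\gamma$, and $\sqrt q$ is a seminorm. Hence
\[
\tau\sqrt{q_i}<\big(462p+\sqrt{2p}\big)\,\tau\sqrt{Aq_i/K_0}\le\tau\sqrt{q_i},
\]
which is impossible.\qed

\section{Proof of Lemma~\ref{lem:puiseux}}\label{app:puiseux}
We use the Abhyankar--Jung theorem for convergent series \cite{PR12}. Consider a monic polynomial over $\mathbb C\{X_1,X_2\}$ whose discriminant is $X_1^{j_1}X_2^{j_2}$ times a unit. The theorem states that all its roots lie in $\mathbb C\{X_1^{1/N},X_2^{1/N}\}$ for some $N$. If $j_2=0$, no fractional power of $X_2$ is needed.

Each element $\psi$ of a basis of $V$ satisfies an equation $P(s,z,\psi)=0$, where $P$ is a squarefree polynomial of positive degree in its last variable. Moreover, $\psi$ is continuous outside an algebraic curve. Let $\Delta\ne0$ be the product, over the basis, of the leading coefficients and discriminants of the $P$ and of the equations of these curves. Write $\Delta=s^j\Delta_1$, where $\Delta_1(0,z)$ is not identically zero.

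For (b), take $z_0$ with $\Delta_1(0,z_0)\ne0$, and put $(X_1,X_2)=(s,z-z_0)$. For (a), take $\mu$ larger than the order of $\Delta_1(0,z)$ at $z=0$, and put $(s,z)=(X_1X_2^\mu,X_2)$. In both cases $\Delta$ becomes a monomial times a unit, and so does each of its factors. In case (b) the monomial involves only $X_1$.

Multiplying $\psi$ by the leading coefficient of $P$ makes its equation monic, and the theorem applies. So the roots of $P$ have expansions of the stated form. On the connected region in the statement these roots are distinct and $\psi$ is continuous, so $\psi$ coincides with one of them. Its coefficients are real because $\psi$ is real-valued.\qed

\end{document}
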